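# A Short Proof of Compositionality for De Simone Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** An equivalence of processes supports modular reasoning only if the constructors of the language preserve it. Jourde, Urbat, Goncharov, Tsampas and Forster have shown that coalgebraic trace equivalence has this property for every *De Simone law* with an affine trace morphism. Such a law is natural only for some morphisms of a Kleisli category. Their proof therefore extends the law recursively to all terms, tracks naturality through the extension, and passes to a second Kleisli category. We prove the same theorem, under the same hypotheses, without either construction. Whether or not a law is natural, it makes $X\times BX$ an algebra whenever $X$ is one. Compositionality then reduces to two squares of algebra morphisms, which we check on generators. The naturality that this requires follows from a one-line calculation.

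## 1 Introduction

To analyse a concurrent system one component at a time, one must know that exchanging a component for an equivalent one leaves the behaviour of the system unchanged. Rule formats provide this guarantee for whole families of languages. For *trace equivalence*, the classical example is the De Simone format [3, 7].

Jourde et al. [10] have recently given a categorical account of that format, which also yields a format for probabilistic systems. They combine the *abstract GSOS* of Turi and Plotkin [16] with the *coalgebraic trace semantics* of Hasuo et al. [9]. Their main theorem states that the trace morphism of a De Simone law is a congruence whenever it is affine. For probabilistic systems, affineness means almost sure termination.

The difficulty is that De Simone laws need not be natural on the Kleisli category, so Turi and Plotkin's theorem does not apply. The proof in the appendix of [10] overcomes this in two stages. First, it extends the law $\varrho$ to a family $\varrho^*\colon\Sigma^*(X\times BX)\to B\Sigma^*X$ and proves two lemmas on $\varrho^*$, each by two diagram chases against a recursion principle with parameters. Second, it restricts a distributive law to the affine part of the monad and compares the free monads on the two resulting Kleisli categories.

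We replace each stage by an elementary observation.

**Lifting to Algebras.** A law turns every algebra $X$ into an algebra $X\times BX$, and this uses no naturality. An algebra morphism lifts to these algebras as soon as the law is natural for that one morphism (Lemma 4.3). We lift just two morphisms. The equations we need are then equations between algebra morphisms out of a free algebra, so it suffices to check them on generators.

**Affineness as an Equation.** A Kleisli morphism is affine exactly if it commutes with discarding its result. Every Kleisli extension of a functor preserves this equation (Lemma 5.5). We apply this directly to the term functor $\Sigma^*$.

Together, these observations prove the theorem in its full generality (Theorem 5.6). The only result we import is the existence of the final coalgebra of traces, which is already needed to state the theorem. No result of [10] enters the proof.

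**Related Work.** The notion of De Simone law and the statements of Theorems 4.4 and 5.6 are due to Jourde et al. [10], whose proof is the only earlier one we know. We keep their division into a general congruence theorem and its Kleisli instance. We also keep their closing appeal to finality.

For natural laws, lifting the functor $X\mapsto X\times BX$ to algebras is classical. It goes back to Turi and Plotkin [16] and to the treatment of copointed functors by Lenisa, Power and Watanabe [13]; see also [2, 12]. Our contribution is to use this lifting one morphism at a time, which makes $\varrho^*$ and its lemmas unnecessary. The classical argument cannot be taken over whole, since it relies on an Eilenberg–Moore structure on the final coalgebra whose laws fail here (Example 6.1).

Morphisms that commute with discarding are familiar from categorical probability [4]. The calculation in Lemma 5.5 is the one behind the known fact that distributive laws restrict to affine parts; see [5], [15, §4.3] and [10]. The saving comes from applying it to $\Sigma^*$ itself. Other categorical approaches to trace congruence, through modal logic [11] or mixed Kleisli semantics [1], work under different hypotheses.

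## 2 Categorical Preliminaries

We assume basic knowledge of functors, limits and monads.

**Notation.** Products have projections $\mathsf{outl},\mathsf{outr}$ and pairing $\langle-,-\rangle$. The unique morphism to a terminal object $1$ is written $!$. We omit subscripts that can be inferred.

**Algebras.** An *algebra* for an endofunctor $\Sigma$ is a pair $(X,a)$ with $a\colon\Sigma X\to X$. A *morphism* $h\colon(X,a)\to(Y,b)$ satisfies $h\circ a=b\circ\Sigma h$. A morphism $h\colon X\to Y$ is a *morphic congruence* on $(X,a)$ if it is an algebra morphism for some algebra structure on $Y$. For an algebraic signature on $\mathbf{Set}$, the kernel of such a map is a congruence relation.

We write $(\mu\Sigma,\iota)$ for the initial algebra and $(\Sigma^*X,\iota_X)$ for the free algebra on $X$, with generators $e\colon X\to\Sigma^*X$. Thus every morphism from $X$ to an algebra extends uniquely along $e$ to an algebra morphism. In particular, we have algebra morphisms $\Sigma^*f\colon\Sigma^*X\to\Sigma^*Y$ for $f\colon X\to Y$, and $\hat a\colon\Sigma^*X\to X$ for an algebra $(X,a)$, determined by
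$$\Sigma^*f\circ e=e\circ f,\qquad \hat a\circ e=\mathsf{id}.$$
By uniqueness, every algebra morphism $h\colon(X,a)\to(Y,b)$ satisfies $h\circ\hat a=\hat b\circ\Sigma^*h$. The morphisms $\theta_X=\iota_X\circ\Sigma e\colon\Sigma X\to\Sigma^*X$ are natural in $X$, and $\hat a\circ\theta_X=a$.

**Coalgebras.** A *coalgebra* for an endofunctor $B$ is a pair $(X,c)$ with $c\colon X\to BX$. A *morphism* $h\colon(X,c)\to(Y,d)$ satisfies $Bh\circ c=d\circ h$. We write $(\nu B,\tau)$ for the final coalgebra.

**Kleisli Extensions.** Let $(T,\eta,\mu)$ be a monad on $\mathcal C$. A morphism $f\colon X\rightsquigarrow Y$ of the Kleisli category $\mathbf{Kl}(T)$ is a morphism $f\colon X\to TY$ of $\mathcal C$, and composition is $g\bullet f=\mu\circ Tg\circ f$. The functor $J\colon\mathcal C\to\mathbf{Kl}(T)$ is given by $Jf=\eta\circ f$, and morphisms in its image are called *pure*. Note that
$$g\bullet Jf=g\circ f,\qquad Jg\bullet f=Tg\circ f.$$
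A *Kleisli extension* of an endofunctor $F$ is an endofunctor $\bar F$ of $\mathbf{Kl}(T)$ with $\bar FJ=JF$. A distributive law $\delta\colon\Sigma T\to T\Sigma$ induces the extension $\bar\Sigma f=\delta\circ\Sigma f$.

**Lemma 2.1.** *Let $(X,a)$ be a $\Sigma$-algebra and $(Y,b)$ a $\bar\Sigma$-algebra. Then $h\colon X\to TY$ is a $\bar\Sigma$-algebra morphism $(X,Ja)\to(Y,b)$ iff it is a $\Sigma$-algebra morphism $(X,a)\to(TY,\ \mu\circ Tb\circ\delta)$.*

*Proof.* Both conditions read $h\circ a=\mu\circ Tb\circ\delta\circ\Sigma h$. ∎

This has the following standard consequence (cf. [9]; a proof is in the appendix).

**Proposition 2.2.** *If $\Sigma$ has an initial algebra and free algebras, then $(\mu\Sigma,J\iota)$ is an initial $\bar\Sigma$-algebra, and $(\Sigma^*X,J\iota_X)$ is a free $\bar\Sigma$-algebra on $X$ with generators $Je$. The resulting functor $\bar\Sigma^*$ is a Kleisli extension of $\Sigma^*$, and $\widehat{Ja}=J\hat a$ for every $\Sigma$-algebra $(X,a)$.*

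## 3 Coalgebraic Trace Semantics

Systems are modelled as coalgebras $X\to TBX$, where $T$ describes branching and $B$ describes observations. Their traces are obtained by finality in $\mathbf{Kl}(T)$ [8, 9].

**Definition 3.1.** A *setting for coalgebraic trace semantics* is a monad $T$ together with an endofunctor $B$ and a Kleisli extension $\bar B$, subject to three conditions:

1. $B$ has an initial algebra $(\mu B,\beta)$.
2. The hom-sets of $\mathbf{Kl}(T)$ are directed-complete posets with least elements, composition preserves directed joins in each argument, and $\bot\bullet f=\bot$.
3. $\bar B$ is monotone on hom-sets.

**Proposition 3.2** (Frank, Milius and Urbat [8]). *In every such setting, $(\mu B,J\beta^{-1})$ is a final $\bar B$-coalgebra.*

The *trace morphism* of a coalgebra $c\colon X\rightsquigarrow\bar BX$ is the unique coalgebra morphism $\mathsf{tr}\colon X\rightsquigarrow\mu B$. The order plays no further role below.

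## 4 Abstract GSOS via Lifted Algebras

In this section we work in any category with binary products. Let $\Sigma$ be an endofunctor with an initial algebra and free algebras, and let $B$ be an endofunctor with a final coalgebra. Put
$$DX=X\times BX,\qquad Df=f\times Bf.$$

**Definition 4.1.** A *pre-GSOS law* is a family of morphisms $\varrho_X\colon\Sigma DX\to B\Sigma^*X$. It is *natural w.r.t.* $f\colon X\to Y$ if
$$B\Sigma^*f\circ\varrho_X=\varrho_Y\circ\Sigma Df.$$
Its *operational model* is the unique coalgebra $\gamma\colon\mu\Sigma\to B(\mu\Sigma)$ with
$$\gamma\circ\iota=B\hat\iota\circ\varrho\circ\Sigma\langle\mathsf{id},\gamma\rangle.\tag{4.1}$$
We write $\mathsf{beh}\colon(\mu\Sigma,\gamma)\to(\nu B,\tau)$ for the unique coalgebra morphism.

Naturality squares can be pasted, so naturality w.r.t. two composable morphisms implies naturality w.r.t. their composite.

**Construction 4.2.** Fix a pre-GSOS law $\varrho$. For every $\Sigma$-algebra $(X,a)$, we regard $DX$ as a $\Sigma$-algebra with structure
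$$\langle\,a\circ\Sigma\mathsf{outl},\ B\hat a\circ\varrho_X\,\rangle\colon\ \Sigma DX\to DX.$$
Equation (4.1) then says precisely that $\langle\mathsf{id},\gamma\rangle\colon\mu\Sigma\to D(\mu\Sigma)$ is an algebra morphism.

**Lemma 4.3.** *If $h\colon(X,a)\to(Y,b)$ is an algebra morphism and $\varrho$ is natural w.r.t. $h$, then $Dh\colon DX\to DY$ is an algebra morphism.*

*Proof.* We check the two components:
$$
\begin{aligned}
h\circ a\circ\Sigma\mathsf{outl}&=b\circ\Sigma(h\circ\mathsf{outl})=b\circ\Sigma\mathsf{outl}\circ\Sigma Dh,\\
Bh\circ B\hat a\circ\varrho_X&=B\hat b\circ B\Sigma^*h\circ\varrho_X=B\hat b\circ\varrho_Y\circ\Sigma Dh.\qquad∎
\end{aligned}
$$

**Theorem 4.4** (Congruence for Pre-GSOS Laws). *If $\varrho$ is natural w.r.t. $\hat\iota$ and $\Sigma^*\mathsf{beh}$, then $\mathsf{beh}$ is a morphic congruence on $(\mu\Sigma,\iota)$.*

*Proof.* For a coalgebra $(X,c)$, let $c^\sharp\colon\Sigma^*X\to D\Sigma^*X$ be the algebra morphism with $c^\sharp\circ e=De\circ\langle\mathsf{id},c\rangle$. Consider the diagram
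$$
\begin{array}{ccccc}
\mu\Sigma&\xleftarrow{\quad\hat\iota\quad}&\Sigma^*(\mu\Sigma)&\xrightarrow{\quad\Sigma^*\mathsf{beh}\quad}&\Sigma^*(\nu B)\\[2pt]
\Big\downarrow{\scriptstyle\langle\mathsf{id},\gamma\rangle}&&\Big\downarrow{\scriptstyle\gamma^\sharp}&&\Big\downarrow{\scriptstyle\tau^\sharp}\\[2pt]
D(\mu\Sigma)&\xleftarrow{\quad D\hat\iota\quad}&D\Sigma^*(\mu\Sigma)&\xrightarrow{\quad D\Sigma^*\mathsf{beh}\quad}&D\Sigma^*(\nu B)
\end{array}
$$
Every arrow is an algebra morphism: the bottom ones by Lemma 4.3, and the others by definition. Both squares start at a free algebra, so they commute because they commute on generators:
$$
\begin{aligned}
D\hat\iota\circ\gamma^\sharp\circ e&=D(\hat\iota\circ e)\circ\langle\mathsf{id},\gamma\rangle=\langle\mathsf{id},\gamma\rangle\circ\hat\iota\circ e,\\
D\Sigma^*\mathsf{beh}\circ\gamma^\sharp\circ e&=De\circ D\mathsf{beh}\circ\langle\mathsf{id},\gamma\rangle=De\circ\langle\mathsf{id},\tau\rangle\circ\mathsf{beh}=\tau^\sharp\circ\Sigma^*\mathsf{beh}\circ e.
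\end{aligned}
$$
Postcomposing with $\mathsf{outr}$ turns the three columns into $B$-coalgebras and the top row into coalgebra morphisms. Let $\alpha\colon(\Sigma^*(\nu B),\mathsf{outr}\circ\tau^\sharp)\to(\nu B,\tau)$ be the unique coalgebra morphism. Finality gives $\mathsf{beh}\circ\hat\iota=\alpha\circ\Sigma^*\mathsf{beh}$. Precomposing with $\theta$, we obtain
$$\mathsf{beh}\circ\iota=(\alpha\circ\theta)\circ\Sigma\mathsf{beh}.\qquad∎$$

## 5 De Simone Laws and Compositional Trace Semantics

### 5.1 De Simone Laws

We now state the hypotheses of [10]. Let $\mathcal C$ be a category with finite limits and finite coproducts, equipped with a monad $T$ and endofunctors $\Sigma$ and $B$. Suppose that $\Sigma$ has an initial algebra and free algebras.

**Assumptions 5.1.**

1. A natural isomorphism $j\colon TX\times TY\cong T(X+Y)$ makes $X+Y$ a product of $X$ and $Y$ in $\mathbf{Kl}(T)$, with pairing $j\circ\langle-,-\rangle$.
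2. $\Sigma$ and $B$ have distributive laws over $T$, with Kleisli extensions $\bar\Sigma$ and $\bar B$.
3. $T$, $B$ and $\bar B$ form a setting for coalgebraic trace semantics.

In [10], the product structure in (1) is recorded in a separate remark, with reference to [6]. We include it in the assumption because the statement of the theorem depends on it: both naturality and the operational model are defined using these products.

**Definition 5.2.** A *pre-De Simone law* is a natural transformation
$$\varrho_X\colon\Sigma(X+BX)\to TB\Sigma^*X\qquad(X\in\mathcal C).$$

By Assumption 5.1(1) and Proposition 2.2, its components form a pre-GSOS law $\bar\Sigma(X\times\bar BX)\rightsquigarrow\bar B\bar\Sigma^*X$ in $\mathbf{Kl}(T)$. Naturality w.r.t. a Kleisli morphism always refers to this pre-GSOS law. Its operational model has the trace morphism $\mathsf{beh}=\mathsf{tr}\colon\mu\Sigma\rightsquigarrow\mu B$.

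**Remark 5.3.** Naturality in $\mathcal C$ says that $\varrho$ is natural w.r.t. all pure morphisms. The appendix spells this out.

Let $i_X\colon T_+X\to TX$ be the equalizer of $T!$ and $\eta\circ{!}\colon TX\to T1$, known as the *affine part* of $T$ [14]. A morphism $p\colon P\rightsquigarrow X$ is *affine* if it factors through $i_X$ in $\mathcal C$. This means $T!\circ p=\eta\circ{!}$, or in Kleisli notation,
$$J!_X\bullet p=J!_P.\tag{5.1}$$

**Definition 5.4.** A *De Simone law* is a pre-De Simone law that is natural w.r.t. $i_X\colon T_+X\rightsquigarrow X$ for every $X$.

### 5.2 Compositionality

**Lemma 5.5.** *Every Kleisli extension $\bar F$ preserves affine morphisms.*

*Proof.* Let $p\colon P\rightsquigarrow X$ satisfy (5.1). For every object $Y$ we have $!_{FY}={!_{F1}}\circ F!_Y$, and hence $J!_{FY}=J!_{F1}\bullet\bar FJ!_Y$. Therefore
$$J!_{FX}\bullet\bar Fp=J!_{F1}\bullet\bar F(J!_X\bullet p)=J!_{F1}\bullet\bar FJ!_P=J!_{FP}.\qquad∎$$

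We can now prove the main theorem of [10].

**Theorem 5.6** (Compositionality). *If the trace morphism $\mathsf{tr}\colon\mu\Sigma\to T(\mu B)$ of a De Simone law is affine, then it is a morphic congruence on the $\Sigma$-algebra $(\mu\Sigma,\iota)$.*

*Proof.* We apply Theorem 4.4 in $\mathbf{Kl}(T)$. The law is natural w.r.t. $\widehat{J\iota}=J\hat\iota$, because this morphism is pure. By Lemma 5.5, $\bar\Sigma^*\mathsf{tr}$ is affine, so it equals $i\circ q=i\bullet Jq$ for some $q$. The law is natural w.r.t. both $i$ and $Jq$, hence w.r.t. $\bar\Sigma^*\mathsf{tr}$.

Thus $\mathsf{tr}$ is a $\bar\Sigma$-algebra morphism from $(\mu\Sigma,J\iota)$ to an algebra carried by $\mu B$. By Lemma 2.1, it is a $\Sigma$-algebra morphism from $(\mu\Sigma,\iota)$ to an algebra carried by $T(\mu B)$. ∎

## 6 Case Study: Labelled Transition Systems

To illustrate the proof, take $\mathcal C=\mathbf{Set}$, the power set monad $T=\mathcal P$, the functor $BX=L\times X+1$ with $1=\{*\}$, and an algebraic signature $\Sigma$. The isomorphism $j$ is disjoint union, and the distributive laws choose one element from each argument set. Then $\mu B=L^*$, the map $\mathsf{tr}$ sends a term to its completed traces, and a morphism is affine iff all its values are non-empty. De Simone rules give rise to De Simone laws in this setting [10, §6].

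The coalgebra $\mathsf{outr}\bullet\tau^\sharp$ runs terms whose variables are words, where a word emits its letters and then terminates. The morphism $\alpha$ collects the traces of such terms. The equation proved above becomes
$$\mathsf{tr}(\mathsf f(t_1,\dots,t_n))=\bigcup_{w_1\in\mathsf{tr}(t_1),\,\dots,\,w_n\in\mathsf{tr}(t_n)}\alpha(\mathsf f(w_1,\dots,w_n)).$$

For a natural law, $\alpha$ is an Eilenberg–Moore algebra, and the classical proof relies on this. Our proof uses only that $\alpha$ is a coalgebra morphism. The next example shows that the stronger property can fail under the hypotheses of Theorem 5.6.

**Example 6.1.** Let $L\neq\emptyset$, and let $\Sigma$ consist of a constant $\mathsf{nil}$ and unary operations $\mathsf f$ and $\mathsf g$. For $u\in X+L\times X+1$, put
$$\varrho(\mathsf{nil})=\varrho(\mathsf g(u))=\{*\},\qquad\varrho(\mathsf f(u))=\begin{cases}\{*\}&\text{if }u=*,\\ \emptyset&\text{otherwise.}\end{cases}$$
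This is a De Simone law, and every closed term has the trace set $\{\varepsilon\}$. For a non-empty word $w$, however, $\alpha(\mathsf f(w))=\emptyset$ and $\alpha(\mathsf g(\mathsf f(w)))=\{\varepsilon\}$ (see appendix). A $\bar\Sigma$-algebra morphism that sends a term $t$ to $\emptyset$ must also send $\mathsf g(t)$ to $\emptyset$. So $\alpha$ is not an algebra morphism for any $\bar\Sigma$-algebra structure on $L^*$, and in particular it is not an Eilenberg–Moore algebra.

## 7 Conclusion and Future Work

We have derived the compositionality of De Simone laws from the universal properties of free algebras and the final coalgebra. The proof needs no extension of the law to terms, no monad structure on $T_+$, and no second Kleisli category.

Initiality of $\mu\Sigma$ served only to define $\gamma$. The same proof therefore covers every $\Sigma$-algebra in $\mathcal C$ with a $\bar B$-coalgebra structure that satisfies (4.1) and has an affine trace morphism. It would be interesting to adapt the argument to infinite traces. There the semantics is typically a greatest coalgebra morphism rather than a unique one, so the appeal to finality would need a replacement.

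## References

1. F. Abou-Saleh and D. Pattinson. Towards effects in mathematical operational semantics. *MFPS 2011*, ENTCS 276:81–104, 2011.
2. F. Bartels. *On Generalised Coinduction and Probabilistic Specification Formats*. PhD thesis, Vrije Universiteit Amsterdam, 2004.
3. B. Bloom. When is partial trace equivalence adequate? *Formal Aspects Comput.* 6(3):317–338, 1994.
4. K. Cho and B. Jacobs. Disintegration and Bayesian inversion via string diagrams. *Math. Struct. Comput. Sci.* 29, 2019.
5. C. Cîrstea. Maximal traces and path-based coalgebraic temporal logics. *Theor. Comput. Sci.* 412(38), 2011.
6. D. Coumans and B. Jacobs. Scalars, monads, and categories. In *Quantum Physics and Linguistics*, 184–216. Oxford University Press, 2013.
7. R. de Simone. Higher-level synchronising devices in Meije-SCCS. *Theor. Comput. Sci.* 37:245–267, 1985.
8. F. Frank, S. Milius and H. Urbat. Coalgebraic semantics for nominal automata. *CMCS 2022*, LNCS 13225:45–66, 2022.
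9. I. Hasuo, B. Jacobs and A. Sokolova. Generic trace semantics via coinduction. *Log. Methods Comput. Sci.* 3(4), 2007.
10. R. Jourde, H. Urbat, S. Goncharov, S. Tsampas and J. Forster. Compositionality in coalgebraic trace semantics. *CONCUR 2026*, LIPIcs 391, article 38. Version with appendix: arXiv:2605.18285.
11. B. Klin. Bialgebraic methods and modal logic in structural operational semantics. *Inf. Comput.* 207(2):237–257, 2009.
12. B. Klin. Bialgebras for structural operational semantics: an introduction. *Theor. Comput. Sci.* 412(38):5043–5069, 2011.
13. M. Lenisa, J. Power and H. Watanabe. Category theory for operational semantics. *Theor. Comput. Sci.* 327:135–154, 2004.
14. H. Lindner. Affine parts of monads. *Arch. Math.* 33:437–443, 1979.
15. M. Peressotti. Infinite traces by finality: a sheaf-theoretic approach. arXiv:2507.22536, 2025.
16. D. Turi and G. Plotkin. Towards a mathematical operational semantics. *LICS 1997*, 280–291.

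## A Appendix

We verify the routine facts behind the definitions, and the example.

### A.1 Proof of Proposition 2.2

Let $(Y,b)$ be a $\bar\Sigma$-algebra. By Lemma 2.1, the $\bar\Sigma$-algebra morphisms from $(\mu\Sigma,J\iota)$ or $(\Sigma^*X,J\iota_X)$ to $(Y,b)$ are exactly the $\Sigma$-algebra morphisms from $\mu\Sigma$ or $\Sigma^*X$ to $TY$. Since $h\bullet Je=h\circ e$, initiality and freeness carry over.

As $\bar\Sigma J=J\Sigma$, the functor $J$ preserves algebra morphisms. So $J\Sigma^*f$ and $J\hat a$ are algebra morphisms that extend $Je\bullet Jf$ and the identity, respectively. By uniqueness, they equal $\bar\Sigma^*Jf$ and $\widehat{Ja}$. ∎

### A.2 Details for Definition 4.1

By Construction 4.2, $\mathsf{outl}\colon DX\to X$ is always an algebra morphism. Hence the unique algebra morphism $\mu\Sigma\to D(\mu\Sigma)$ has the identity as its first component. Its second component is therefore the unique solution of (4.1).

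### A.3 Details for Remark 5.3

For morphisms $f,g$ of $\mathcal C$ and Kleisli morphisms $u,v$ of matching types, naturality of $j$ gives
$$J(f+g)\bullet(j\circ\langle u,v\rangle)=j\circ\langle Jf\bullet u,\ Jg\bullet v\rangle.$$
Taking for $u,v$ the product projections of $\mathbf{Kl}(T)$ shows that $J(f+g)=Jf\times Jg$. For $f\colon X\to Y$, it follows that
$$\varrho_Y\bullet\bar\Sigma(Jf\times\bar BJf)=\varrho_Y\circ\Sigma(f+Bf)=TB\Sigma^*f\circ\varrho_X=\bar B\bar\Sigma^*Jf\bullet\varrho_X.$$

### A.4 Details for Example 6.1

The value of $\varrho$ depends only on the operation symbol and on the summand that contains its argument. If $p$ is affine, then $p\times\bar Bp$ sends each element to a non-empty subset of the corresponding summand. Moreover, $\bar B\bar\Sigma^*p$ sends $*$ to $\{*\}$. Hence $\varrho$ is natural w.r.t. every affine morphism, which includes the pure morphisms and the $i_X$.

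The morphism $\mathsf{outl}\bullet\tau^\sharp$ is an algebra morphism that fixes the generators, so it is the identity. Consequently, both $d=\gamma$ and $d=\mathsf{outr}\bullet\tau^\sharp$ satisfy
$$d(\mathsf{nil})=\{*\},\qquad d(\mathsf o(t))=\bigcup_{u\in\{t\}\uplus d(t)}\varrho(\mathsf o(u))\quad\text{for }\mathsf o\in\{\mathsf f,\mathsf g\}.$$
By induction, $\gamma(t)=\{*\}$ for every closed term $t$, so $\mathsf{tr}(t)=\{\varepsilon\}$.

Now let $d=\mathsf{outr}\bullet\tau^\sharp$ and let $w$ be a non-empty word. Then $*\notin d(w)$, so $d(\mathsf f(w))=\emptyset$, while $d(\mathsf g(\mathsf f(w)))=\{*\}$. The trace sets of these two terms are therefore $\emptyset$ and $\{\varepsilon\}$.
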